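\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem*{introone}{Theorem \ref{ThmOne}}
\newtheorem*{introtwo}{Theorem \ref{ThmTwo}}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Map}{\mathrm{Map}}
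\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pro}{\mathrm{pr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\co}{\colon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Non-deflative Mackey functors and $T(n)$-local spectra]{Non-deflative Mackey functors and Schlank's conjecture on $T(n)$-local spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schlank conjectured that $T(n)$-local spectra form the universal stable $\infty$-category of semiadditive height $n$ which is virtually $\Fp$-orientable. At every prime, we prove this for $n=1$ and disprove it for $n=2$. The counterexample is a non-deflative Mackey functor made from $2$-vector spaces. Its underlying spectrum is the $p$-completion of $\Sigma^\infty_+K(\Zbb,3)$.
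\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Preliminaries}

\setcounter{subsection}{1}

Fix a prime $p$. For $n\ge1$, the $\infty$-category $\Sp_{T(n)}$ of telescopically localized spectra has three properties whose statements involve neither formal groups nor $v_n$-self maps.
\begin{itemize}
\item It is {\it $\infty$-semiadditive}: over any $\pi$-finite space $A$, the norm map from the colimit to the limit is an equivalence (\cite{CSY1}, extending \cite{HL}). As a consequence, $A$ has a {\it cardinality} $|A|$, which acts on every object.
\item It has {\it height $n$}: the cardinality $|B^nC_p|$ is invertible, and every object is complete with respect to $|C_p|,\ldots,|B^{n-1}C_p|$ (\cite{CSY2}).
\item After a faithful extension of scalars, it carries an invertible Fourier transform (\cite{BCSY}).
\end{itemize}
The last property means the following.

\begin{dfn}\label{DefOr}(\cite[sections 3 and 4]{BCSY})
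Let $\Ccal$ be a stable presentably symmetric monoidal $\infty$-category. Let $S$ be a commutative algebra in $\Ccal$, with spectrum of units $S^\times$, and let $\omega\co\Sigma^n\Fp\to S^\times$ be a map of spectra.
\begin{enumerate}
\item Let $M$ be an $\Fp$-module spectrum whose homotopy groups are finite and lie in degrees $0,\ldots,n$. Put $M^\vee=\hom_{\Fp}(M,\Sigma^n\Fp)$. The evaluation pairing followed by $\omega$,
\[ \Omega^\infty M\times\Omega^\infty M^\vee\to B^n\Fp\to\Omega^\infty\hom(\one,S), \]
determines an $S$-linear map $S[\Omega^\infty M]\to S^{\Omega^\infty M^\vee}$, the {\it Fourier transform}.
\item $\omega$ is an {\it orientation} if this map is an equivalence for every such $M$.
\item $\Ccal$ is {\it virtually $(\Fp,n)$-orientable} if there is an orientation on some $S$ for which $S\otimes-$ is conservative.
\end{enumerate}
\end{dfn}

Carmeli, Schlank and Yanovski first expected the first two properties to characterize $\Sp_{T(n)}$, as they do for $n=0$ (\cite[section 1.2]{CSY2}). Yuan \cite{Yuan} refuted this by giving the $p$-complete sphere a higher semiadditive structure of height one. Subramanian \cite{Sub} has extended his construction to many other spectra. Schlank's corrected conjecture takes the third property into account. It is recorded by Myers \cite{Myers}, in a study of power operations at height one.

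\begin{conj}[Schlank]\label{Conj}
$\Sp_{T(n)}$ is the universal stable presentable $\infty$-category which has height $n$ and is virtually $(\Fp,n)$-orientable.
\end{conj}

Recall that $\Sp_{T(n)}$ is an idempotent algebra in $\PrL$, whose modules are the stable presentable $\infty$-categories with $T(n)$-local mapping spectra (\cite[Proposition 5.2.10]{CSY2}). Thus the conjecture amounts to the following assertion.
\begin{itemize}
\item[$(\mathrm{U}_n)$] Let $\Ccal$ be a stable $p$-local presentably symmetric monoidal $\infty$-category. If $\Ccal$ is $\infty$-semiadditive of height $n$ and virtually $(\Fp,n)$-orientable, then its mapping spectra are $T(n)$-local.
\end{itemize}
We know of no earlier proof or disproof of $(\mathrm{U}_n)$ for any $n\ge1$.

Our construction is related to Nakaoka's interpretation of biset functors \cite{Nakaoka}. He considers Mackey functors on the 2-category of finite sets with variable finite group actions, that is, of finite groupoids. Such a functor has pushforwards along {\it all} maps, including the stab-surjective maps $q\co BG\to B(G/N)$. He shows that biset functors are exactly the {\it deflative} Mackey functors, namely those satisfying
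\begin{equation}\label{EqDefl}
M_*(q)\circ M^*(q)=\id.
\end{equation}
An $\infty$-semiadditive $\infty$-category gives such a Mackey functor $A\mapsto\pi_0\hom(\one,\one^A)$. For $q\co BC_p\to\pt$, the left hand side of (\ref{EqDefl}) is $|BC_p|$. Hence a biset functor can only occur in height at most one. Yuan's example comes from the Burnside biset functor.

At height two, our example is a Mackey functor which is {\it not} a biset functor. We replace finite sets by the 2-vector spaces of Kapranov and Voevodsky \cite{KV}. Pushforward along $q$ then takes the irreducible projective representations of $N$, where deflation would take $N$-orbits. With this pushforward, Fourier inversion holds. On the other hand, a 2-vector space splits canonically into summands of rank one, as a finite set splits into points. This lets us follow Yuan's plan of group completing and applying a form of the Segal conjecture.

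At height one the same pushforwards lead to the opposite conclusion. Pushforward along $BC_p\to\pt$ splits the transfer along $\pt\to BC_p$. Together with an orientation, this forces a Thom isomorphism, and periodicity follows. Our results are these.

\begin{introone}
For every prime $p$, the assertion $(\mathrm{U}_1)$ holds.
\end{introone}

\begin{introtwo}
For every prime $p$, there is a stable $p$-local presentably symmetric monoidal $\infty$-category, $\infty$-semiadditive of height $2$, whose unit has an orientation $\Sigma^2\Fp\to\one^\times$ and satisfies
\[ \hom(\one,\one)\simeq\big(\Sigma^\infty_+K(\Zbb,3)\big)^\wedge_p. \]
In particular $(\mathrm{U}_2)$, and hence Conjecture \ref{Conj}, is false.
\end{introtwo}

Thus two is the first height at which the conjecture fails. We do not decide the individual assertions $(\mathrm{U}_n)$ for $n\ge3$.

\bigskip

Section 2 recalls how Mackey functors satisfying a Segal condition produce semiadditive $\infty$-categories. Section 3 constructs the Mackey functor of 2-vector spaces and proves Fourier inversion for it. Section 4 verifies its Segal condition. Section 5, which is independent of sections 2--4, treats orientations of height one. The two theorems are deduced in section 6.

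\bigskip

All limits and colimits are meant in the $\infty$-categorical sense. A space is {\it $p$-finite} if it is truncated, has finitely many components, and its homotopy groups are finite $p$-groups. The base point of a space $A$ is written $e\co\pt\to A$. For an object $Y$, the colimit and the limit of the constant diagram on $A$ are $Y[A]$ and $Y^A$. For local systems, $f_!$ and $f_*$ are the left and right adjoints of $f^*$. Mapping spectra are denoted by $\hom$. We write $\Sbb$ for the sphere spectrum, and $\Sbb_p[A]$ for the $p$-completion of $\Sigma^\infty_+A$. The field $\Cbb$ always has the discrete topology.

\section{Mackey functors on $p$-finite spaces}

We need Mackey functors with values in spectra. Since $B^2C_p$ appears in an orientation of height two, we also allow finite 2-groupoids as arguments.

\subsection{The Segal condition}

Let $\Scal$ be the $\infty$-category of 2-truncated $p$-finite spaces. Its $\infty$-category of spans $\Span(\Scal)$ is symmetric monoidal under the product of spaces. A functor $M\co\Span(\Scal)\to\Sp_{(p)}$ has a contravariant part $M^*$ and a covariant part $M_*$, related by the Mackey condition for pullbacks.

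\begin{dfn}
Restriction to the points of $A$ gives the {\it Segal map}
\[ M(A)\to M(\pt)^A. \]
We say $M$ satisfies the {\it Segal condition} if this is an equivalence for every $A\in\Scal$. The full subcategory of such functors is denoted by $\Mcal$.
\end{dfn}

Objects of $\Mcal$ are also called $p$-typical 2-commutative monoids in $p$-local spectra. The following is due to Harpaz \cite[section 5]{Harpaz} and Ben-Moshe--Schlank \cite[section 4]{BMS}, with \cite[Theorem 3.2.6]{CSY2} for the passage from $p$-finite to $\pi$-finite spaces. A summary is in \cite[section 2]{Yuan}.

\begin{fact}\label{FactM}
$\ \ $
\begin{enumerate}
\item $\Mcal$ is a localization of $\mathrm{Fun}(\Span(\Scal),\Sp_{(p)})$ compatible with Day convolution. A lax symmetric monoidal functor satisfying the Segal condition is a commutative algebra in $\Mcal$.
\item $\Mcal$ is stable, $p$-local, presentably symmetric monoidal and $2$-semiadditive. For $A\in\Scal$, the cardinality $|A|$ acts on $M(\pt)$ as the span $\pt\leftarrow A\to\pt$.
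\end{enumerate}
\end{fact}

\subsection{Kernels}

Let $R$ be a commutative algebra in $\Mcal$, and put $\Ccal=\Mod_R(\Mcal)$. Then $\hom(\one,\one)=R(\pt)$. By the Segal condition, a class $\kappa\in\pi_0R(A\times B)$ is the same as a homotopy class of maps $\one[A]\to\one^B$. We call $\kappa$ the {\it kernel} of this map. For $\kappa'\in\pi_0R(B\times D)$, put
\[ \kappa*\kappa'=R_*(\pro_{13})\big(R^*(\pro_{12})(\kappa)\cdot R^*(\pro_{23})(\kappa')\big)\in\pi_0R(A\times D). \]
We also put $\delta_A=R_*(\Delta)(1)$, where $\Delta\co A\to A\times A$ is the diagonal.

\begin{lem}\label{LemKernel}
If there is $\kappa'\in\pi_0R(B\times A)$ with $\kappa*\kappa'=\delta_A$ and $\kappa'*\kappa=\delta_B$, then the map $\one[A]\to\one^B$ with kernel $\kappa$ is an equivalence.
\end{lem}
\begin{proof}
Composing the stable Yoneda functor, the localization and $R\otimes-$, we obtain a symmetric monoidal functor $y\co\Span(\Scal)^{\mathrm{op}}\to\Ccal$ with $\hom(y(A),N)\simeq N(A)$. The points of $A$ give a map $\one[A]\to y(A)$, compatibly with products. It represents the Segal map, so it is an equivalence.

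Every object of $\Span(\Scal)$ is self-dual by means of the span $\pt\leftarrow A\overset{\Delta}{\to}A\times A$ and its reverse. Hence $\one^B\simeq y(B)^\vee\simeq y(B)$, and the map in question becomes the map $y(A)\to y(B)$ adjoint to $\kappa\co y(A)\otimes y(B)\to\one$. Two such maps are composed by inserting the coevaluation of $y(B)$. On kernels, this is restriction along the diagonal of $B$ followed by pushforward along $B\to\pt$, which is the operation $*$. The identity of $y(A)$ is adjoint to the evaluation, which is $\delta_A$. Thus $\kappa'$ gives an inverse.
\end{proof}

\section{The Mackey functor of 2-vector spaces}

In this section we construct the functor $R$ and establish its algebraic properties. The calculations are of the kind familiar from finite gauge theory (cf. \cite{FHLT}).

\subsection{Definition}

Let $\Vect$ be the ordinary category of $\Cbb$-vector spaces. Let $\PrL_\omega$ be the $\infty$-category of compactly generated $\infty$-categories and functors preserving colimits and compact objects.

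\begin{dfn}
$\Vcal$ is the full subcategory of $\Mod_{\Vect}(\PrL_\omega)$ spanned by the objects equivalent to $\Vect^m$ for some $m\ge0$. We call $m$ the {\it rank}. We put $X=B^2\Cbb^\times$.
\end{dfn}

For a space $Z$, let $\Sym Z=\coprod_{m\ge0}(Z^m)_{h\Sigma_m}$ be the free commutative monoid on $Z$. A map $A\to\Sym Z$ consists of a finite covering $A'\to A$ and a map $A'\to Z$.

\begin{prop}\label{PropV}
$\ \ $
\begin{enumerate}
\item The space of objects of rank one is $X$, and direct sum gives an equivalence of commutative monoids $\Sym X\simeq\Vcal^{\simeq}$.
\item Let $A\in\Scal$ be connected, with fundamental group $G$, and let $\Lcal\co A\to X$ be a local system of rank one. If $\pi_2A\to\Cbb^\times$ is non-trivial, then $\colim_A\Lcal=0$. Otherwise $\Lcal$ comes from a class in $H^2(G;\Cbb^\times)$, and $\colim_A\Lcal$ is the category of modules over the corresponding twisted group algebra.
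\item $\Vcal$ is closed under tensor products and under colimits indexed by objects of $\Scal$. The tensor product preserves these colimits in each variable.
\end{enumerate}
\end{prop}
\begin{proof}
{\rm (1)} A morphism $\Vect^m\to\Vect^{m'}$ is a matrix of finite dimensional vector spaces. If it is invertible, then the matrix of dimensions is invertible over $\mathbb{N}$, and hence is a permutation matrix. The groupoid of lines is $B\Cbb^\times$.

{\rm (2)} The colimit can be computed in $\PrL$, where a colimit indexed by a space is the limit of the underlying categories (\cite[sections 5.5.3 and 5.5.7]{HTT}). The limit over the universal cover of $A$ is the full subcategory of $\Vect$ on which the scalars coming from $\pi_2A$ act trivially. This is $0$ or $\Vect$. In the second case, the homotopy fixed points of $G$ are the projective representations with the given cocycle.

{\rm (3)} By (1), a local system on $A$ has the form $f_!\Lcal$, for a finite covering $f\co A'\to A$ and some $\Lcal$ of rank one. Twisted group algebras over $\Cbb$ are semisimple, so its colimit lies in $\Vcal$ by (2). The statements on tensor products follow from $\Vect^m\otimes\Vect^{m'}\simeq\Vect^{mm'}$ and the corresponding property of $\Mod_{\Vect}(\PrL_\omega)$.
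\end{proof}

By Proposition \ref{PropV} (3), the construction in \cite[section 2.4]{Yuan} applies to $\Vcal$. It gives a lax symmetric monoidal functor $\Span(\Scal)\to\Sp$, which sends $A$ to the group completion of $\Map(A,\Vcal^\simeq)$ under direct sum. A span $A\overset{f}{\leftarrow}B\overset{g}{\to}D$ acts by $g_!f^*$, and the multiplication is induced by the tensor product.

\begin{dfn}\label{DefR}
From now on, $R$ denotes the $p$-completion of this functor:
\[ R(A)=\big(\Map(A,\Vcal^\simeq)^{\gp}\big)^\wedge_p. \]
\end{dfn}

Thus $R(\pt)=\Sbb_p[X]$. Since $X$ and $K(\Zbb,3)$ both have $p$-completion $K(\Zbb_p,3)$, we obtain
\begin{equation}\label{EqRpt}
R(\pt)\simeq\Sbb_p[K(\Zbb,3)],\qquad\pi_0R(\pt)=\Zbb_p.
\end{equation}

\begin{rem}\label{RemCard}
The span $\pt\leftarrow A\to\pt$ sends $1$ to the rank of $\colim_A\Vect$. By Proposition \ref{PropV} (2), this rank is $1$ for $A=B^2C_p$, and is the number of conjugacy classes of $G$ for $A=BG$.

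Before completion, $\pi_0R(BG)$ is the Burnside ring of 2-representations of $G$ (cf. \cite{GRR}). The same definition makes sense for all finite groupoids and gives a Mackey functor in the sense of \cite{Nakaoka}. The calculation above shows that it is not deflative.
\end{rem}

\subsection{Fourier inversion}

Fix an isomorphism $\Fp\cong\mu_p\subseteq\Cbb^\times$. The invertible objects of $\Vcal$ form the spectrum $\Sigma^2\Cbb^\times$, so we obtain a map
\begin{equation}\label{EqOmega}
\omega\co\Sigma^2\Fp\to\Sigma^2\Cbb^\times\to R(\pt)^\times.
\end{equation}
Let $M$ be as in Definition \ref{DefOr} with $n=2$. Put $A=\Omega^\infty M$ and $B=\Omega^\infty M^\vee$. The pairing $A\times B\to B^2\Fp\to X$ defines a local system $\Lcal$ of rank one.

\begin{prop}\label{PropOrth}
There is an equivalence $(\pro_A)_!\Lcal\simeq e_!\Vect$ of local systems on $A$.
\end{prop}
\begin{proof}
Both sides send direct sums in $M$ to external tensor products. Hence we may assume $M=\Sigma^j\Fp$ with $0\le j\le2$.

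{\rm (i)} $j=0$. Here $A=\Fp$ and $B=B^2\Fp$. The restriction of $\Lcal$ to $\{a\}\times B$ is non-trivial on $\pi_2$ exactly when $a\ne0$. Its colimit is therefore $\Vect$ for $a=0$, and $0$ otherwise.

{\rm (ii)} $j=1$. Here $A=B=BC_p$. The fiber of $W=(\pro_A)_!\Lcal$ is the category of representations of $C_p$, which has rank $p$. The associated $p$-sheeted covering of $A$ is either universal or trivial. In the first case $W\simeq e_!\Vect$. In the second case $W$ is constant, because $H^2(C_p;\Cbb^\times)=0$, and so $\colim_AW$ has rank $p^2$.

However, $\colim_AW=\colim_{A\times B}\Lcal$ is the category of modules over
\[ \Cbb\langle a,b\rangle/(a^p-1,\ b^p-1,\ ab-\zeta ba)\cong M_p(\Cbb), \]
where $\zeta$ is a primitive $p$-th root of unity. This has rank one, which excludes the second case.

{\rm (iii)} $j=2$. Here $A=B^2\Fp$ and $B=\Fp$. Since $A$ is simply connected, every local system on it is a sum of the rank one systems $\Lcal_\chi$ attached to the characters $\chi$ of $\pi_2A$. In $(\pro_A)_!\Lcal$, each $\Lcal_\chi$ occurs once. By Proposition \ref{PropV} (2), the multiplicity of $\Lcal_\chi$ in $e_!\Vect$ is the rank of
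\[ \colim_A\big(\Lcal_\chi^{-1}\otimes e_!\Vect\big)\simeq e^*\Lcal_\chi^{-1}, \]
which is also one.
\end{proof}

\begin{cor}\label{CorInv}
Let $\kappa\in\pi_0R(A\times B)$ be the class of $\Lcal$, and let $\kappa'\in\pi_0R(B\times A)$ be the class of $\Lcal^{-1}$. Then $\kappa*\kappa'=\delta_A$ and $\kappa'*\kappa=\delta_B$.
\end{cor}
\begin{proof}
Let $d\co A\times A\to A$ be the difference map. By bilinearity, the local system $\pro_{12}^*\Lcal\otimes\pro_{23}^*\Lcal^{-1}$ on $A\times B\times A$ is the pullback of $\Lcal$ along $(a,b,a')\mapsto(a-a',b)$. The fiber of $d$ is the diagonal. Hence, by the Mackey condition and Proposition \ref{PropOrth}, $\kappa*\kappa'$ is the class of
\[ d^*(\pro_A)_!\Lcal\simeq d^*e_!\Vect\simeq\Delta_!\Vect. \]
The other equation follows by exchanging $M$ and $M^\vee$.
\end{proof}

\section{Verification of the Segal condition}

The Segal map involves only the contravariant part of $R$, which makes sense with any space $Z$ in place of $X$. Put
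\[ R_Z(A)=\big(\Map(A,\Sym Z)^{\gp}\big)^\wedge_p. \]
Then $R_X=R^*$ by Proposition \ref{PropV} (1). We will approximate $X$ by $p$-finite spaces.

\subsection{Limits of suspension spectra}

A finite covering is the disjoint union of its components. Thus $\Map(A,\Sym Z)$ is the free commutative monoid on the space of connected coverings equipped with a map to $Z$. If $A$ is connected with fundamental group $G$, this gives
\begin{equation}\label{EqSplit}
R_Z(A)\simeq\bigoplus_{(H)}\Sbb_p\big[\Map(A_H,Z)_{hW_H}\big],
\end{equation}
naturally in $Z$. Here $(H)$ runs over the conjugacy classes of subgroups of $G$, the space $A_H$ is the covering attached to $H$, and $W_H=N_G(H)/H$.

We need two convergence statements of a standard kind (cf. \cite{Shipley}). We write $C^*$ for cochains with coefficients in $\Fp$.

\begin{lem}\label{LemLim}
Let $(Y\to Y_i)_i$ be a cone over a diagram of spaces. Suppose that $Y$ and all $Y_i$ have mod $p$ homology of finite type, and that $\colim_iC^*(Y_i)\to C^*(Y)$ is an equivalence of $\Fp$-module spectra. Then $\Sbb_p[Y]\simeq\lim_i\Sbb_p[Y_i]$.
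\end{lem}
\begin{proof}
Consider the map $E\otimes\Sigma^\infty_+Y\to\lim_iE\otimes\Sigma^\infty_+Y_i$ for a spectrum $E$. For $E=\Fp$ it is the dual of the given equivalence, by the finiteness assumption. By taking extensions, it is an equivalence for $E=\tau_{\le m}(\Sbb/p)$. Suspension spectra are connective, so passing to the limit over $m$ gives the case $E=\Sbb/p$. This suffices, since both sides of the assertion are $p$-complete.
\end{proof}

\begin{lem}\label{LemTot}
Let $Y^\bullet$ be a cosimplicial space whose terms are $p$-finite and $d$-truncated for a fixed $d$. Then $\Sbb_p[\Tot Y^\bullet]\simeq\Tot\Sbb_p[Y^\bullet]$.
\end{lem}
\begin{proof}
The partial totalization $\Tot_sY^\bullet$ is a finite limit of $p$-finite spaces, hence is $p$-finite. It agrees with $\Tot Y^\bullet$ for $s>d+1$. A finite $p$-group acts nilpotently on any $\Fp$-vector space. So by the Eilenberg--Moore theorem \cite{Dwyer}, $C^*$ sends finite limits of $p$-finite spaces to colimits of $\mathbb{E}_\infty$-algebras over $\Fp$. Letting $s$ tend to infinity, we see that $C^*(\Tot Y^\bullet)$ is the geometric realization of the simplicial algebra $C^*(Y^\bullet)$. Geometric realizations of algebras are computed on underlying modules, and Lemma \ref{LemLim} applies.
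\end{proof}

\subsection{Fundamental groups}

We use the following extension of Carlsson's theorem \cite{Carlsson}, due to Bergsaker and Rognes.

\begin{fact}\label{FactBR}(\cite{BR})
Let $G$ be a finite $p$-group, and let $E$ be a bounded below spectrum with mod $p$ homology of finite type. Then $(E^{\wedge G})^G\to(E^{\wedge G})^{hG}$ is an equivalence after $p$-completion.
\end{fact}

\begin{lem}\label{LemG}
Let $G$ be a finite $p$-group acting on a $p$-finite space $Y$. Then the natural map
\[ \Big(\big((\Sym Y)^{hG}\big)^{\gp}\Big)^\wedge_p\to\Sbb_p[Y]^{hG} \]
is an equivalence.
\end{lem}
\begin{proof}
A point of $(\Sym Y)^{hG}$ is a finite $G$-set with a homotopy coherent equivariant map to $Y$. As in (\ref{EqSplit}), the source is therefore naturally equivalent to
\[ \bigoplus_{(H)}\Sbb_p\big[(Y^{hH})_{hW_H}\big]. \]

First suppose $Y=\Map(G,Y')$ for a $p$-finite space $Y'$. This $G$-space satisfies $Y^H\simeq Y^{hH}$ for every $H\le G$. The equivariant Barratt--Priddy--Quillen theorem \cite{GM} says that $(\Sigma^\infty_GY_+)^G$ is the group completion of the monoid of finite $G$-sets over $Y$, compatibly with the non-equivariant theorem. It thus identifies our map with the completion of $(\Sigma^\infty_GY_+)^G\to(\Sigma^\infty_+Y)^{hG}$. Since $\Sigma^\infty_GY_+\simeq(\Sigma^\infty_+Y')^{\wedge G}$, Fact \ref{FactBR} applies.

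In general, put $Y^s=\Map(G^{s+1},Y)$ with the conjugation action. Then $Y\simeq\Tot Y^\bullet$, since $EG$ is contractible. As $G^{s+1}$ is a free $G$-set, each $Y^s$ has the form just treated. So it suffices to show that the source and the target both preserve this totalization.

For the target, this follows from Lemma \ref{LemTot}. For the source, regard spaces with $W_H$-action as spaces over $BW_H$. Totalizations over $BW_H$ are computed on total spaces, so
\[ (Y^{hH})_{hW_H}\simeq\Tot\big((Y^\bullet)^{hH}\big)_{hW_H}. \]
The terms on the right are $p$-finite and uniformly truncated, and Lemma \ref{LemTot} applies again.
\end{proof}

\subsection{Second homotopy groups}

For $Z=\pt$, the next lemma is a case of Lee's theorem on stable cohomotopy (see \cite[section 1.1]{Yuan}).

\begin{lem}\label{LemPi}
If $Z$ is $p$-finite and $\pi$ is a finite abelian $p$-group, then the Segal map of $R_Z$ at $B^2\pi$ is an equivalence.
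\end{lem}
\begin{proof}
Let $\Gamma_k$ be the quotient of $\pi^{k+1}$ by the diagonal, with coordinates numbered $0,\ldots,k$. These form a simplicial abelian group, in which $d_i$ deletes and $s_i$ repeats the $i$-th coordinate. It is the nerve of $\pi$, so $|B\Gamma_\bullet|\simeq B^2\pi$. By Lemma \ref{LemG} for trivial actions, the Segal map is an equivalence at each $B\Gamma_k$. Hence we must show
\[ R_Z(B^2\pi)\simeq\Tot R_Z(B\Gamma_\bullet). \]

One-sheeted coverings give a map $\Sbb_p[\Map(A,Z)]\to R_Z(A)$, natural in $A$. It is an equivalence for $A=B^2\pi$, by (\ref{EqSplit}). Moreover, Lemma \ref{LemTot} gives
\[ \Sbb_p[\Map(B^2\pi,Z)]\simeq\Tot\Sbb_p[\Map(B\Gamma_\bullet,Z)]. \]
Let $Q^\bullet$ be the cofiber of $\Sbb_p[\Map(B\Gamma_\bullet,Z)]\to R_Z(B\Gamma_\bullet)$. It remains to prove $\Tot Q^\bullet=0$. This holds if the $E_2$-page of the Bousfield--Kan spectral sequence vanishes, so the following is enough.

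\begin{claim}
For every $m$, the complex $\pi_mQ^\bullet$ with differential $\sum_i(-1)^id_i^*$ is acyclic.
\end{claim}

For a subgroup $H$ of a finite abelian $p$-group $\Gamma$, let $h(\Gamma,H)$ be the summand of $\pi_mR_Z(B\Gamma)$ indexed by $H$ in (\ref{EqSplit}). Then $\pi_mQ^k$ is the sum of the $h(\Gamma_k,H)$ over the proper subgroups $H$. If $\varphi\co\Gamma'\to\Gamma$ satisfies $\varphi(\Gamma')+H=\Gamma$, then $\Gamma/H$ remains transitive over $\Gamma'$. In this case $\varphi^*$ maps $h(\Gamma,H)$ into $h(\Gamma',\varphi^{-1}H)$. This applies to all face maps, since they are surjective.

For a proper subgroup $H<\Gamma_k$, let $j(H)$ be the least $i$ such that the $i$-th coordinate copy of $\pi$ is not contained in $H$. Put $\ell(H)=k-j(H)$. Then
\[ \ell(d_i^{-1}H)=\begin{cases}\ell(H)&(i\le j(H)),\\ \ell(H)+1&(i>j(H)).\end{cases} \]
So $\ell$ defines a filtration by subcomplexes, finite in each degree. It suffices to show that the associated graded complex is acyclic.

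Fix $\ell$, and let $r_j\co\Gamma_{j+\ell}\to\Gamma_\ell$ forget the first $j$ coordinates. The subgroups $H$ with $j(H)=j$ and $\ell(H)=\ell$ are exactly the $r_j^{-1}H_0$, where $H_0<\Gamma_\ell$ satisfies $j(H_0)=0$. Thus the graded piece is the sum, over these $H_0$, of the complexes
\[ D^j=h(\Gamma_{j+\ell},r_j^{-1}H_0)\quad(j\ge0),\qquad\partial=\sum_{i=0}^j(-1)^id_i^*\co D^j\to D^{j+1}. \]
Since $r_{j+1}s_j=r_j$ is surjective, $s_j^*$ maps $D^{j+1}$ into $D^j$. The identities $d_is_j=s_{j-1}d_i$ for $i<j$ and $d_js_j=\id$ give
\[ s_j^*\partial-\partial s_{j-1}^*=(-1)^j\id_{D^j}, \]
where the second term is absent for $j=0$. Hence $D^\bullet$ is acyclic.
\end{proof}

\begin{cor}\label{CorZ}
If $Z$ is $p$-finite, then $R_Z(A)\simeq R_Z(\pt)^A$ for every $A\in\Scal$.
\end{cor}
\begin{proof}
Both sides send finite disjoint unions to products, so assume $A$ is connected. Let $G=\pi_1A$, let $\widetilde A\simeq B^2\pi_2A$ be the universal cover, and put $Y=\Map(\widetilde A,Z)$. Then $\Map(\widetilde A,\Sym Z)\simeq\Sym Y$, and so $\Map(A,\Sym Z)\simeq(\Sym Y)^{hG}$. The Segal map is the composite
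\[ R_Z(A)\to R_Z(\widetilde A)^{hG}\to\big(R_Z(\pt)^{\widetilde A}\big)^{hG}. \]
These maps are equivalences by Lemmas \ref{LemG} and \ref{LemPi} respectively.
\end{proof}

\subsection{Passage to $B^2\Cbb^\times$}

\begin{prop}\label{PropSegal}
The functor $R$ of Definition \ref{DefR} satisfies the Segal condition.
\end{prop}
\begin{proof}
Consider the Kummer sequences $\mu_{p^r}\to\Cbb^\times\to\Cbb^\times$. They form a tower, whose transition maps are the $p$-th power on the first two terms and the identity on the last. Their connecting maps give a cone $X\to Z_r=B^3\mu_{p^r}$. By Corollary \ref{CorZ}, it suffices to show $R_X(A)\simeq\lim_rR_{Z_r}(A)$ for all $A\in\Scal$.

We use (\ref{EqSplit}), Lemma \ref{LemLim}, and the Serre spectral sequence for the homotopy orbits of $W_H$. They reduce this to showing that, for connected $A\in\Scal$, the map
\begin{equation}\label{EqColim}
\colim_rH^*(\Map(A,Z_r);\Fp)\to H^*(\Map(A,X);\Fp)
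\end{equation}
is an isomorphism with target of finite type. Each mapping space is the product of its constant maps and its pointed maps, compatibly with the cone. We treat the two factors separately.

For the constant maps, $X\to\lim_rZ_r\simeq K(\Zbb_p,3)$ is a $p$-completion. The mod $p$ cohomology of $K(\Zbb_p,3)$ is that of $K(\Zbb,3)$. By the calculations of Cartan and Serre, this has finite type and equals $\colim_rH^*(K(\Zbb/p^r,3);\Fp)$.

For the pointed maps, consider the exact sequences
\[ \widetilde H^i(A;\Cbb^\times)\overset{p^r}{\to}\widetilde H^i(A;\Cbb^\times)\to\widetilde H^{i+1}(A;\mu_{p^r})\to\widetilde H^{i+1}(A;\Cbb^\times). \]
All terms are finite $p$-groups, and the transition maps on the two outer terms are multiplication by $p$. So the middle arrow is a pro-isomorphism. Thus $\Map_*(A,X)$ is $p$-finite, and its map to the tower $\{\Map_*(A,Z_r)\}_r$ is a pro-isomorphism on homotopy groups. It is then a pro-isomorphism on homology (\cite[III.3]{BK}). This proves the assertion about (\ref{EqColim}).
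\end{proof}

\section{Orientations of height one}

In this section, $\Ccal$ is a stable $p$-local presentably symmetric monoidal $\infty$-category which is $1$-semiadditive. We assume that $Y/p=0$ implies $Y=0$, and that an orientation $\omega\co\Sigma\Fp\to\one^\times$ is given. Our aim is to show that some non-zero finite spectrum annihilates $\Ccal$.

\subsection{Two conservative functors}

Put $G=C_p$ and $\Lambda=\hom(\one,\one)$. Let $t\in\pi_0\Lambda^{BG}$ be the class of $\Omega^\infty\omega$. It satisfies $t^p=1$ and $e^*t=1$. As an endomorphism of the unit of $\Ccal^{BG}$, it acts naturally on every local system.

The Fourier transform for $M=\Fp$ says that $1,t,\ldots,t^{p-1}$ is a basis of $\one^{BG}$. By semiadditivity we have $V^{BG}\simeq V\otimes\one^{BG}$, and hence
\begin{equation}\label{EqFree}
V^{BG}\simeq\bigoplus_{i=0}^{p-1}V\,t^i\qquad(V\in\Ccal).
\end{equation}

\begin{dfn}
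For $Y\in\Ccal^{BG}$, the counit $e_!e^*Y\to Y$ induces the {\it transfer} $e^*Y\simeq(e_!e^*Y)^{hG}\to Y^{hG}$. We denote its cofiber by $\rho(Y)$.
\end{dfn}

\begin{lem}\label{LemRho}
$\ \ $
\begin{enumerate}
\item For a constant local system $V$, the composite $\bigoplus_{i=0}^{p-2}V\,t^i\to V^{BG}\to\rho(V)$ is an equivalence.
\item The exact functor $\rho\co\Ccal^{BG}\to\Ccal$ is conservative.
\end{enumerate}
\end{lem}
\begin{proof}
Under the norm equivalence, the transfer becomes the canonical map $e^*Y\to Y_{hG}$.

{\rm (1)} We may assume $V=\one$. Let $\tau\in\pi_0\Lambda^{BG}$ be the transfer. Its naturality and $e^*t=1$ give $t\tau=\tau$. By (\ref{EqFree}), it follows that $\tau=c(1+t+\cdots+t^{p-1})$ for some $c\in\pi_0\Lambda$. The map $\one\to\one[BG]$ is split by pushforward along $BG\to\pt$. So $\tau$ is a split monomorphism, and $c$ is a unit. The assertion follows.

{\rm (2)} If $\rho(Y)=0$, then the unit map from $Y$ to the constant system on $Y_{hG}$ is an equivalence. Thus $Y$ is constant, and $Y=0$ by (1).
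\end{proof}

The next lemma is a special case of the affineness results in \cite{BCSY}. We include the short argument.

\begin{lem}\label{LemOrbits}
For every finite $p$-group $\Gamma$, the functor $(-)_{h\Gamma}\co\Ccal^{B\Gamma}\to\Ccal$ is conservative.
\end{lem}
\begin{proof}
By induction along a central series, we may assume $\Gamma=G$. The cup product $BG\times BG\to B^2\Fp$, followed by the delooping of $\omega$, defines a local system $\Lcal$ with fiber $\one$. It is trivial on both axes.

The fiber of $(\pro_1)_!\Lcal\simeq(\pro_1)_*\Lcal$ is $\one^{BG}$, and the generator of $G$ acts on it by multiplication by $t^{\pm1}$. By (\ref{EqFree}), the map $e_!\one\to(\pro_1)_*\Lcal$ adjoint to the unit $\one\to\one^{BG}$ is an equivalence. For $Y\in\Ccal^{BG}$, the projection formula now gives
\[ e^*Y\simeq\colim_{BG}(Y\otimes e_!\one)\simeq\colim_{BG\times BG}(\pro_1^*Y\otimes\Lcal). \]
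The right hand side is the colimit of $(\pro_2)_!(\pro_1^*Y\otimes\Lcal)$, whose fiber is $Y_{hG}$. So $Y_{hG}=0$ implies $Y=0$.
\end{proof}

\subsection{A Thom isomorphism}

Let $\lambda$ be the standard one-dimensional complex representation of $G$, with unit circle $S(\lambda)$. The map $S^1=S(\lambda)/G\to BG$ represents a generator of $\pi_1BG$. The restriction of $t-1$ along it has the form
\[ (0,\alpha)\in\pi_0\Lambda\oplus\pi_1\Lambda=\pi_0\Lambda^{S^1}, \]
where $\alpha$ is the image of this generator under $\pi_1\omega$. We first remove the obstruction $\alpha$.

\begin{lem}\label{LemV}
There is $V\in\Ccal$ such that $V\otimes-$ is conservative, $p^2\cdot\id_V=0$ and $\alpha\cdot\id_V=0$.
\end{lem}
\begin{proof}
Use $\omega$ and the inclusion $\Fp\subseteq\Zbb/p^3$ to form the commutative algebra
\[ S'=\one\otimes_{\one[B\Fp]}\one[B(\Zbb/p^3)]. \]
The map $B(\Zbb/p^3)\to B(\Zbb/p^2)$ is a principal $B\Fp$-bundle. Hence $S'$ is the colimit over $B(\Zbb/p^2)$ of a local system with fiber $\one$. By Lemma \ref{LemOrbits}, $S'\otimes-$ is conservative.

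In $S'$, the map $\omega$ extends to $\Sigma\Zbb/p^3$, so the image of $\alpha$ in $\pi_1\hom(\one,S')$ is divisible by $p^2$. Since $p^2$ annihilates the identity of $\Sbb/p$, the object $V=S'\otimes\Sbb/p$ has the required properties.
\end{proof}

We regard $V$ as a constant local system on $BG$. Let $a\co V\otimes S^{-\lambda}\to V$ be the Euler class, induced by $S^0\to S^\lambda$.

\begin{prop}\label{PropThom}
There is an equivalence $u\co V\to V\otimes S^{-\lambda}$ in $\Ccal^{BG}$ satisfying $a\circ u=t-1$.
\end{prop}
\begin{proof}
The cofiber of $a$ is $V^{S(\lambda)}$. The composite of $t-1$ with $V\to V^{S(\lambda)}$ corresponds to $(0,\alpha\cdot\id_V)\in\pi_0\hom(V,V)^{S^1}$, which is zero. Thus there is a map $u$ with $a\circ u=t-1$. By Lemma \ref{LemRho} (2), it suffices to show that $\rho(u)$ is an equivalence.

The sphere $S^\lambda$ is obtained from $S^0$ by attaching one free orbit of $1$-cells and one free orbit of $2$-cells. Let $J$ be the fiber of $V\to e_*e^*V$. Dualizing the cell structure gives a cofiber sequence
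\[ e_!\Sigma^{-2}V\to V\otimes S^{-\lambda}\to J, \]
and $a$ is the composite $V\otimes S^{-\lambda}\to J\to V$. The collapse of $S^\lambda$ onto a single $2$-cell has degree $\pm1$. So the first map in the sequence is adjoint to an equivalence, and may be identified with the counit. It follows that
\[ \rho(V\otimes S^{-\lambda})\simeq J^{hG}=I, \]
where $I$ is the fiber of the split epimorphism $V^{BG}\to V$ given by $t\mapsto1$.

Put $W=\bigoplus_{i=0}^{p-2}V\,t^i$. By construction, the composite
\[ W\to\rho(V)\overset{\rho(u)}{\longrightarrow}I\to V^{BG} \]
is multiplication by $t-1$. By (\ref{EqFree}), this multiplication identifies $W$ with the direct summand $I$. The first arrow is an equivalence by Lemma \ref{LemRho} (1). Hence so is $\rho(u)$.
\end{proof}

\begin{cor}\label{CorTate}
The ring spectrum $E=\hom(V,V)$, with trivial $G$-action, satisfies $E^{tG}=0$.
\end{cor}
\begin{proof}
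We have $(t-1)^{2p}=0$ in $\Zbb[t]/(t^p-1,p^2)$. Since $a=(t-1)u^{-1}$ and $t$ acts naturally, the iterated Euler class $V\otimes S^{-2p\lambda}\to V$ is null. Therefore $V$ is a retract of $V^{S(2p\lambda)}$ in $\Ccal^{BG}$, and $E$ is an equivariant retract of $E^{S(2p\lambda)}$. The Tate construction of the latter vanishes, because $S(2p\lambda)$ is a finite free $G$-complex.
\end{proof}

\subsection{Annihilation by a finite spectrum}

The last step is a routine application of the nilpotence theorem, for which we claim no novelty. We use it in the following form (\cite[Theorem 3]{HS}). A map from a finite spectrum to a $p$-local spectrum is smash nilpotent if it is zero in $K(m)$-homology for all $0\le m\le\infty$.

\begin{lem}\label{LemNilp}
If a $p$-local ring spectrum $E$ satisfies $E^{tG}=0$, then $F\otimes E=0$ for some non-zero finite $p$-local spectrum $F$.
\end{lem}
\begin{proof}
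Put $T=\Sigma(S^{-\lambda})_{hG}$. For every spectrum $Y$ there is a natural composite
\[ Y\to Y^{tG}\simeq(Y\otimes S^{-\lambda})^{tG}\to Y\otimes T, \]
whose last arrow is the boundary map of the norm sequence. Let $f\co\Sbb\to T$ be this composite for $Y=\Sbb$.

For $Y=\Fp$, the first arrow is injective on $\pi_0$. So is the last, since $\pi_0(\Sigma^{-2}\Fp)^{hG}=0$. By naturality, $f$ is non-zero in mod $p$ homology. Taking $Y=E$ shows that $\Sbb\to T\to E\otimes T$ is null. By compactness, $f$ factors through a map $f'\co\Sbb\to T'$ to a finite spectrum such that $\Sbb\to E\otimes T'$ is null. Then $E\otimes f'=0$. Writing $g\co P\to\Sbb$ for the fiber of $f'$, we see that $E\otimes g$ is a split epimorphism.

The map $f'$ is non-zero in mod $p$ homology. For large $m$, the Atiyah--Hirzebruch spectral sequences for the $K(m)$-homology of $T'$ and $P$ collapse. Comparing dimensions, we find $m_0$ such that $K(m)_*g=0$ for $m_0\le m\le\infty$.

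Choose a finite $p$-local spectrum $F$ of type $m_0$, with dual $DF$. The composite $P\to\Sbb\to F\otimes DF$ vanishes in every Morava $K$-theory, and is thus smash nilpotent. Using the multiplication of $F\otimes DF$, we obtain $g^{\otimes k}\otimes F=0$ for some $k$. Then $E\otimes g^{\otimes k}\otimes F$ is a null split epimorphism onto $E\otimes F$.
\end{proof}

\begin{prop}\label{PropAnn}
There is a non-zero finite $p$-local spectrum $F$ with $F\otimes\one=0$ in $\Ccal$.
\end{prop}
\begin{proof}
Take $V$ as in Lemma \ref{LemV}, and put $E=\hom(V,V)$. Corollary \ref{CorTate} and Lemma \ref{LemNilp} give $F$ with $F\otimes E=0$. Then
\[ \hom(F\otimes V,F\otimes V)\simeq DF\otimes F\otimes E=0, \]
so $F\otimes V=0$. Since $V\otimes-$ is conservative, $F\otimes\one=0$.
\end{proof}

\section{Universality of $T(n)$-local spectra}

To finish, we combine the preceding sections with the structure theory of semiadditive height.

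\subsection{Height one}

\begin{fact}\label{FactCSY}(\cite[Theorems A, C, F and G]{CSY2})
Let $\Ccal$ be a stable $p$-local presentable $\infty$-category.
\begin{enumerate}
\item If $\Ccal$ is $n$-semiadditive and $|B^nC_p|$ is invertible, then $\Ccal$ is $\infty$-semiadditive.
\item If $\Ccal$ is $1$-semiadditive, then $\Ccal\simeq\Ccal_0\times\Ccal_{>0}$. Here $\Ccal_0$ consists of the objects on which $p$ is invertible, and $\Ccal_{>0}$ of the $p$-complete objects.
\item If $\Ccal$ is $1$-semiadditive and its mapping spectra are $L_m^f$-local, then $\Ccal\simeq\prod_{k=0}^m\Ccal_k$, where $\Ccal_k$ has height $k$ and $T(k)$-local mapping spectra.
\end{enumerate}
\end{fact}

\begin{thm}\label{ThmOne}
For every prime $p$, the assertion $(\mathrm{U}_1)$ holds.
\end{thm}
\begin{proof}
Let $\Ccal$ be as in $(\mathrm{U}_1)$, and let $S$ be an oriented commutative algebra with $S\otimes-$ conservative. Every object of $\Ccal$ is $p$-complete, so $\Mod_S(\Ccal)$ satisfies the assumptions of section 5. By Proposition \ref{PropAnn}, a non-zero finite $p$-local spectrum $F$ annihilates $S$. Hence it annihilates every object of $\Ccal$.

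By the thick subcategory theorem \cite{HS}, we may take $F$ of type $m+1$ with $m\ge1$. Then the mapping spectra of $\Ccal$ are $L_m^f$-local, and Fact \ref{FactCSY} (3) applies. Since $\Ccal$ has height one, only the factor $\Ccal_1$ can be non-zero.
\end{proof}

\subsection{Height two}

\begin{thm}\label{ThmTwo}
For every prime $p$, there is a stable $p$-local presentably symmetric monoidal $\infty$-category, $\infty$-semiadditive of height $2$, whose unit has an orientation $\Sigma^2\Fp\to\one^\times$ and satisfies
\[ \hom(\one,\one)\simeq\big(\Sigma^\infty_+K(\Zbb,3)\big)^\wedge_p. \]
In particular $(\mathrm{U}_2)$, and hence Conjecture \ref{Conj}, is false.
\end{thm}
\begin{proof}
By Proposition \ref{PropSegal} and Fact \ref{FactM}, the functor $R$ of Definition \ref{DefR} is a commutative algebra in $\Mcal$. Put $\Ccal=\Mod_R(\Mcal)$. This is stable, $p$-local, presentably symmetric monoidal and $2$-semiadditive. The formula for $\hom(\one,\one)$ is (\ref{EqRpt}). We check the remaining properties.

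\medskip

\noindent{\rm (i)} {\it $\Ccal$ is $\infty$-semiadditive of height $2$.}

Cardinalities act through $\pi_0\hom(\one,\one)=\Zbb_p$. By Fact \ref{FactM} (2) and Remark \ref{RemCard}, we have
\[ |C_p|=p,\qquad|BC_p|=p,\qquad|B^2C_p|=1. \]
So $\Ccal$ is $\infty$-semiadditive by Fact \ref{FactCSY} (1), and it remains to show that every object is $p$-complete.

The ring $\Zbb_p$ has no non-trivial idempotent, and $p$ is not a unit in it. Hence $\one$ lies in the factor $\Ccal_{>0}$ of Fact \ref{FactCSY} (2). If $Y\in\Ccal_0$, then its internal endomorphism object also lies in $\Ccal_0$, and so receives only the zero map from $\one$. Thus $Y=0$.

\medskip

\noindent{\rm (ii)} {\it The map $\omega$ in $(\ref{EqOmega})$ is an orientation.}

By definition, the kernel of the Fourier transform at $M$ is the class $\kappa$ of Corollary \ref{CorInv}. That corollary and Lemma \ref{LemKernel} show that the transform is an equivalence.

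\medskip

\noindent{\rm (iii)} {\it $\hom(\one,\one)$ is not $T(2)$-local.}

A finite spectrum of type $3$ annihilates every $T(2)$-local spectrum. It does not annihilate the $p$-complete sphere, which is a retract of $\hom(\one,\one)$.
\end{proof}

\end{document}
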